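\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\title{Random squarings at every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A unit current between two random vertices of a uniform $3$-connected planar map with $n$ edges defines a tiling of a cylinder by squares. We prove that in each band of unit height the local degrees of the map, sampled according to area, have exponential tails, with constants that depend neither on $n$ nor on the band. We deduce a box-crossing estimate for critical percolation on the squares, valid at every height; this is a version for random squarings of a conjecture of Benjamini. We also answer two questions of Addario-Berry and Leavitt on their infinite squaring. Its contacts graph is recurrent, as is every power of the underlying map, and its width has no atoms. The general principle which they suggested for proving recurrence turns out to be false.
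\end{abstract}

\maketitle

\section{\large {\bf Introduction}}

There are many ways to give a planar map a conformal structure: circle packings, random walk, square tilings, critical percolation. For a large random map they are all expected to produce the same Liouville quantum gravity (LQG) surface \cite{ds}. Addario-Berry and Leavitt \cite{abl} proposed to study this through the squarings that Brooks, Smith, Stone and Tutte \cite{bsst} attach to uniform $3$-connected maps. They constructed a limiting infinite squaring $S_\infty$ and listed twelve questions. Convergence to LQG has since been proved for the squarings of mated-CRT maps \cite{bgs} and for several embeddings of tree-weighted maps \cite{holden,hy}; circle packings of uniform simple triangulations are treated in \cite{hwwm}. For the squaring of a uniform $3$-connected map, we know of no earlier estimate that is uniform over scales.

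Large degrees are a basic obstacle, since the usual comparisons between conformal structures lose a power of the degree. Near a uniformly chosen edge, degrees have exponential tails \cite{bc}. However, the comparisons weight each edge by the \emph{area} of its square, and area should be singular with respect to counting measure. Nothing deterministic stops the area from concentrating on the few edges near which degrees are large. Our main result says that it does not.

Let $G_n$ be a uniformly random rooted $3$-connected planar map with $n\ge 8$ edges, with root edge $st$. Let $w$ and $x$ be the tails of two independent uniform oriented edges. The unit current from $s$ to $w$ defines a tiling of a vertical cylinder of circumference one, in which the edge $e$ becomes a square $s_e$ of side $|s_e|$. Heights may be measured from either $s$ or $x$, and our statements hold for both choices. Under the exponential map, horizontal bands become annuli around the poles, so height is a logarithmic scale.

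The \emph{derived map} $D(G)$ has a node for each vertex, edge and face of $G$, and each edge is joined to its two endpoints and its two faces. Write $\Delta_r(y)$ for the largest degree of a node within distance $r$ of the node $y$ in $D(G)$.

\begin{theorem}\label{thm:main}
For each $r\ge1$ there is $C=C(r)$ such that for all $n\ge 8$ and every horizontal band $B$ of height one,
\[
\E\sum_{e\,:\,s_e\cap B\ne\emptyset}|s_e|^2\exp\big(\Delta_r(e)/50\big)\le C .
\]
\end{theorem}

Moment bounds for cells sampled by area are the kind of input needed in homogenization on random maps \cite{gms}. Our proof uses no exact solvability, and applies as well to maps weighted by statistical mechanics models; see the end of Section~\ref{sec:degrees}.

The first application is to percolation. Benjamini \cite[Conjecture 2.2]{ben} conjectured that when the tiles of any squared square are coloured black or white by independent fair coins, a black crossing has probability at least a universal constant. Peled \cite{peled} proved this when black has probability close to one. Li \cite{li} recently bounded fair crossing probabilities by effective conductances, which are comparable to their Euclidean counterparts when degrees are bounded. Theorem~\ref{thm:main} can take the place of a degree bound.

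\begin{theorem}\label{thm:perc}
Colour the squares black or white by independent fair coins. Let $R$ be a rectangle with width in $[\delta,1/2]$ and height in $[\delta,1]$, and choose a pair of its opposite sides. Let $p_n(R)$ be the conditional probability, given the squaring, that the closed black squares join these sides within $R$; put $p_n(R)=1$ if $R$ is not contained in the cylinder. Then
\[
\E\log\frac1{p_n(R)}\le \frac{C}{\delta^2},
\]
where $C$ is an absolute constant. In particular, the bound depends neither on $n$ nor on the position of $R$.
\end{theorem}

We next turn to the uniform infinite $3$-connected map $G_\infty$ and to $S_\infty$, which tiles a rectangle of height one and random width $W_\infty$. Question (12) of \cite{abl} asks whether the contacts graph of $S_\infty$ is recurrent, and suggests that powers of recurrent unimodular graphs with exponential degree tails might always be recurrent. Question (8) asks whether $\prob(W_\infty=1)>0$.

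\begin{theorem}\label{thm:infinite}
\begin{enumerate}
\item[(a)] Almost surely, all powers of $G_\infty$, of its dual and of its derived map are recurrent, and so is the contacts graph of $S_\infty$.
\item[(b)] There is a recurrent distributional limit of finite planar graphs whose root degree has exponential tail and whose square is transient.
\item[(c)] The law of $W_\infty$ has no atoms.
\end{enumerate}
\end{theorem}

By (b), the recurrence of powers in (a) does not follow from the hypotheses of the theorem of Gurel-Gurevich and Nachmias \cite{ggn}.

These results fall short of the two main conjectures in the area. We do not prove that the squarings converge to LQG, or even that their largest square tends to zero, and we do not prove Benjamini's conjecture for arbitrary tilings.

Section~\ref{sec:prelim} collects the facts that we use. In Section~\ref{sec:degrees} we prove Theorem~\ref{thm:main}. A vertex or face of degree $d$ can be broken up in exponentially many ways, each of which changes the nearby currents by only a polynomial factor in $d$. Bounding the frequency of a pattern by counting the ways to modify it is an old device \cite{kesten}; here we apply it to the electrical energy. Theorem~\ref{thm:perc} is proved in Section~\ref{sec:perc}, and Theorem~\ref{thm:infinite} in Sections~\ref{sec:rec} and~\ref{sec:width}. Section~\ref{sec:quests} lists some open problems.

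\section{\large {\bf Preliminaries: maps, networks, squarings, and rims.}}\label{sec:prelim}

\subsection{Terminology}
The degree of a vertex or face of $G$ equals the degree of its node in $D(G)$, and the nodes of edges have degree four. The $r$th \emph{power} of a graph joins all pairs of vertices at distance at most $r$. Edges have unit conductance unless we say otherwise, and $\nabla g(uv)=g(v)-g(u)$. The letter $C$ denotes a constant which may change from line to line and may depend on $r$. We use standard facts about networks from \cite[Chapter 2]{lp}. In particular, a unit current has absolute value at most one on each edge.

\subsection{Uniform $3$-connected maps}
Let $\cM_n$ be the set of rooted $3$-connected planar maps with $n$ edges. Tutte \cite{tutte} showed that $|\cM_n|\sim c\,4^nn^{-5/2}$. Hence
\begin{equation}\label{eq:ratio}
\frac{|\cM_{n+j}|}{|\cM_n|}\le C4^j\quad(n\ge8,\ j\ge0),\qquad \frac{|\cM_{n+3}|}{|\cM_n|}\to64 .
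\end{equation}
The maps $G_n$ and their derived maps converge locally in distribution to $G_\infty$ and $D_\infty=D(G_\infty)$ \cite{ab,abl}. The map $G_\infty$ is a.s.\ $3$-connected and recurrent, with finite vertex and face degrees \cite[Section 2.5]{abl}.

Let $P$ be the bounded function on $G_\infty$ which equals $1$ at $s$, equals $0$ at $t$, and is harmonic elsewhere. Among functions with these values at $s$ and $t$, it is the unique minimizer of $\sum_{e\ne st}\nabla f(e)^2$, and the minimum is $W_\infty$. We use two further results of \cite{abl}: almost surely $S_\infty$ has a single point of accumulation (Theorem 1.1 there), and $P$ is not constant on any face (Corollary 3.4 there).

\subsection{Networks and squarings}\label{ssec:net}
A \emph{marked map} is a rooted map $G$ together with a set $A$ of oriented edges and one further oriented edge, whose tail we call $x$. The tails of the edges in $A$ are \emph{sinks}, and we identify them to a single vertex $\partial$. If $A\neq\emptyset$ and $s$ is not a sink, let $i=\nabla h$ be the unit current from $s$ to $\partial$, normalized by $h(s)=0$. Otherwise put $i=0$ and $h=0$. For an edge $e=uv$, write
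\[
h(e)=\min(h(u),h(v)),\qquad H(e)=h(e)-h(x).
\]

We mark $G_n$ at random as follows. Either $A$ is a single uniform oriented edge, or $A$ contains each oriented edge independently with a probability $q\in(0,1/2]$. The further edge is either the root or an independent uniform oriented edge.

When there is one sink, the current defines a squaring of $(\mathbb R/\mathbb Z)\times[0,h(\partial)]$ \cite{bsst,bs,bgs}. The square $s_e$ has side $|i(e)|$ and its bottom is at height $h(e)$; squares of side zero are ignored. Each vertex $v$ corresponds to a horizontal segment $\ell(v)$. Unless $v$ is a pole, $\ell(v)$ is covered from above and from below by sides of the squares of edges incident to $v$. Faces correspond in the same way to vertical segments. Thus two squares which share a segment come from edges with a common endpoint or a common face. Allowing for contacts at corners, $s_e$ meets at most $4\Delta_1(e)+4$ other squares.

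\subsection{An inequality for percolation}
Colour the vertices of a finite simple triangulation of the sphere by independent fair coins. A \emph{rim} is an oriented monochromatic simple cycle $\gamma$ with two properties. The open disc on its right contains a vertex of the other colour, and no path of the colour of $\gamma$ (not even a single edge) joins two distinct vertices of $\gamma$ through this disc. The following theorem combines the orthogonality identity and the description of rims in \cite[Section 2]{openai}; the constant is that of \cite[(2.1)]{li}.

\begin{theorem}[\cite{openai,li}]\label{thm:bessel}
Let $\alpha$ be a real function on oriented edges, not necessarily antisymmetric. Suppose that $\alpha$ sums to zero over the three sides of each face, oriented with the face on their right. Then
\[
\E\sum_{\gamma\ \mathrm{a\ rim}}\Big(\sum_{e\in\gamma}\alpha(e)\Big)^2\le\frac12\sum_e\alpha(e)^2 .
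\]
\end{theorem}

\section{\large {\bf Degrees weighted by area}}\label{sec:degrees}

Fix $y\in\mathbb R$ and let $\psi(u)=(1+|u-y|)^{-2}$, so that
\begin{equation}\label{eq:psi}
\psi(u)\le(1+|u-u'|)^2\,\psi(u')\qquad\text{for all }u,u'.
\end{equation}
For an edge $e$ of a marked map $G$, put $F(G,e)=i(e)^2\psi(H(e))$. We prove the following.

\begin{proposition}\label{prop:main}
For each $r\ge1$ there is $C$ such that, for all $n\ge8$, all $y$, and each of the random markings of Section~\ref{ssec:net},
\[
\E\sum_eF(G_n,e)\exp\big(\Delta_r(e)/50\big)\le C .
\]
\end{proposition}

A square meeting the band between heights $y$ and $y+1$ has $|H(e)-y|\le1$, so Proposition~\ref{prop:main} implies Theorem~\ref{thm:main}.

Without the exponential factor, the bound is deterministic. The edges crossing a generic level of $h$ carry a total current of at most one. Integrating over levels and using \eqref{eq:psi} gives
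\begin{equation}\label{eq:det}
\sum_eF(G,e)\le4\sum_e|i(e)|\int_{H(e)}^{H(e)+|i(e)|}\psi\le4\int_{\mathbb R}\psi=8 .
\end{equation}

Let $v$ be a vertex or face of degree $d$ in a marked map $G\in\cM_n$, and choose $j\ge3$ of its $d$ corners. The \emph{surgery} at $v$ is defined as follows.
\begin{itemize}
\item If $v$ is a face, put a new vertex inside it and join this vertex to the chosen corners.
\item If $v$ is a vertex, do the dual operation. The chosen corners divide the edges at $v$ into $j$ intervals. Replace $v$ by a face of degree $j$, and attach one interval to each of its vertices.
\end{itemize}
Call the result $G'$, and let $K$ be its set of $j$ new edges. Adding a vertex with at least three neighbours preserves $3$-connectivity, and so does duality. Hence $G'\in\cM_{n+j}$. Every oriented edge of $G$ is an oriented edge of $G'$, and we keep the same root and marks. The pair $(G',K)$ determines $G$, $v$ and the chosen corners, since $G$ is recovered by deleting the star $K$ or contracting the cycle $K$. Primes will denote quantities computed in $G'$.

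\begin{lemma}\label{lem:compare}
Suppose that $i\ne0$, and let $a=\sum_{e'\in K}|i'(e')|$. Then for every edge $e$ of $G$,
\[
|i(e)|\le|i'(e)|+2da,\qquad|H(e)-H'(e)|\le3d^2 .
\]
\end{lemma}

\begin{proof}
We work in $G$ with its sinks identified. Let $J$ be any unit flow from $s$ to $\partial$, let $g$ be any function on vertices, and put $\eta=\|J-\nabla g\|_1$. The flow $J-i$ has no divergence, so it is orthogonal to all gradients. Since $i-\nabla g$ is a gradient,
\begin{equation}\label{eq:l2}
\|i-\nabla g\|_2\le\|J-\nabla g\|_2\le\eta .
\end{equation}
The unit current $\theta$ from a vertex $u$ to a vertex $u'$ is also a gradient, and $|\theta|\le1$. Therefore
\begin{equation}\label{eq:osc}
|(h-g)(u')-(h-g)(u)|=|\langle i-\nabla g,\theta\rangle|=|\langle J-\nabla g,\theta\rangle|\le\eta .
\end{equation}

We now choose $J$ and $g$. Note that $s$ is not a sink in $G'$, because it is not one in $G$. If $v$ is a face, let $g$ be the restriction of $h'$. Obtain $J$ from $i'$ by rerouting the current that passes through the new vertex along the boundary of $v$. This changes each of $d$ edges by at most $a$.

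If $v$ is a vertex, let $J$ be the restriction of $i'$ to the edges of $G$, and let $g=h'$ away from $v$. Let $g(v)$ be the value of $h'$ at some vertex of the new cycle, chosen to be a sink if there is one. The oscillation of $h'$ on this cycle is at most $a$. Hence $J-\nabla g$ is at most $a$ in absolute value on the $d$ edges at $v$, and vanishes elsewhere.

In both cases $\eta\le da$ and $|\nabla g-i'|\le a$. Moreover, $g$ and $h'$ differ by at most $a$ at the tail of each oriented edge of $G$. The first claim now follows from \eqref{eq:l2}. By \eqref{eq:osc}, $|H(e)-H'(e)|\le da+2a$, and the second claim follows since $a\le j\le d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Fix $d\ge96$ and put $j=\lfloor d/32\rfloor$. For each marked $G\in\cM_n$ and each edge $e$ with $\Delta_r(e)=d$, choose a node $v$ of degree $d$ within distance $r$ of $e$. It is a vertex or a face. Choose also a shortest path $\pi$ from $e$ to $v$ in $D(G)$, and let $e_0$ be the node preceding $v$ on $\pi$. All nodes of $\pi$ have degree at most $d$. There are $\binom dj\ge32^j$ surgeries at $v$ with $j$ new edges.

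We first claim that each of these surgeries satisfies
\begin{equation}\label{eq:F}
F(G,e)\le d^{C}\sum_{e'\in K\cup\{e\}}F(G',e').
\end{equation}
We may assume that $i\neq0$. By Lemma~\ref{lem:compare} and the Cauchy--Schwarz inequality,
\[
i(e)^2\le8d^3\sum_{e'\in K\cup\{e\}}i'(e')^2 .
\]
Successive edges on $\pi$ share a vertex or face of degree at most $d$, and all currents are at most one. Hence $|H(e)-H(e_0)|\le rd$. Similarly, $|H'(e_0)-H'(e')|\le d+2$ for $e'\in K$. Together with Lemma~\ref{lem:compare}, this gives $|H(e)-H'(e')|\le Cd^2$ for every $e'\in K\cup\{e\}$. Now \eqref{eq:F} follows from \eqref{eq:psi}.

Next, a given term $F(G',e')$ appears on the right of \eqref{eq:F} for at most $d^C$ choices of $G$, $e$ and the surgery. To see this, it is enough to count pairs $(K,e)$. Each edge of $G'$ lies in at most four possible sets $K$, namely the boundaries of its two faces and the stars of its two endpoints.
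\begin{itemize}
\item Suppose that $e'\in K$. There are at most four choices of $K$, and $K$ determines $G$ and $v$. There are then at most $d^{r+1}$ choices of $\pi$, and so of $e$.
\item Suppose that $e'=e$. The nodes of $\pi$ other than $v$ survive in $D(G')$, where their degrees are at most $d+1$. In $G'$, the edge $e_0$ shares a vertex or face of degree at most $d+2$ with an edge of $K$. So some edge of $K$ is reached from $e'$ by a path in $D(G')$ of length at most $r+1$ whose nodes have degree at most $d+2$. This leaves at most $4(d+2)^{r+2}$ choices of $K$.
\end{itemize}

Finally, we compare the probability of the marked map $G$ at size $n$ with that of $G'$ at size $n+j$. The maps themselves contribute a ratio of at most $C4^j$, by \eqref{eq:ratio}. Each uniform oriented edge contributes $(n+j)/n\le2$. Independent marks contribute $(1-q)^{-2j}\le4^j$. The whole ratio is thus at most $C16^j$.

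Sum \eqref{eq:F} over all $G$, $e$ and surgeries, weighting by the probability of $G$. Using \eqref{eq:det}, we obtain
\[
32^j\,\E\sum_{e\,:\,\Delta_r(e)=d}F(G_n,e)\le d^C16^j\,\E\sum_{e'}F(G_{n+j},e')\le8d^C16^j .
\]
The edges with $\Delta_r(e)=d$ therefore contribute at most $8d^C2^{-\lfloor d/32\rfloor}e^{d/50}$ to the expectation in the proposition. This is summable in $d$, because $(\log2)/32>1/50$. The edges with $\Delta_r(e)<96$ are covered by \eqref{eq:det}.
\end{proof}

As a first consequence, the Dirichlet energy of the map is controlled by the Euclidean geometry of its squaring, in the horizontal direction as well as the vertical one.

\begin{corollary}\label{cor:energy}
Let $\varphi$ be a $1$-Lipschitz function on the cylinder which vanishes outside a fixed band of height one. For each vertex $v$ of $G_n$, let $z(v)$ be any point of $\ell(v)$. Then
\[
\E\sum_{uv\in e(G_n)}\big(\varphi(z(u))-\varphi(z(v))\big)^2\le C .
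\]
\end{corollary}

\begin{proof}
The term for $uv$ is at most $3(|\ell(u)|^2+|\ell(v)|^2+i(uv)^2)$, and $|\ell(u)|^2\le\deg(u)\sum_{e\ni u}i(e)^2$. The term vanishes unless $u$ and $v$ both have height within one of the band. So the sum is at most $C\sum\Delta_1(e)^2i(e)^2$, over the edges whose squares meet a fixed band of height three. Now apply Theorem~\ref{thm:main}.
\end{proof}

The law of $G_n$ entered the proof of Proposition~\ref{prop:main} only through the ratio of probabilities. Suppose instead that $G\in\cM_n$ has probability $\mu(G)/Z_n$, and that for some $\lambda\ge1$ and all $j\ge3$,
\[
\mu(G)\le\lambda^j\mu(G')\ \text{ for each surgery with $j$ new edges},\qquad Z_{n+j}\le\lambda^jZ_n .
\]
Taking $j=\lfloor d/(8\lambda^2)\rfloor$, the same proof gives Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:perc}, with all constants (including $1/50$) depending on $\lambda$. The first condition holds when $\mu$ is a random-cluster partition function or a non-negative power of the number of spanning trees. The second is unnecessary for Boltzmann laws, under which the number of edges is random.

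\section{\large {\bf Crossing the squarings}}\label{sec:perc}

Theorem~\ref{thm:perc} follows from Theorem~\ref{thm:main} and a deterministic estimate. The use of Theorem~\ref{thm:bessel} to count crossings follows \cite{li}, the construction of rims from blocks is taken from \cite{openai}, and colour switching is as in \cite{smirnov}.

\begin{proposition}\label{prop:det}
Tile a rectangle of height $b$ by finitely many axis-parallel rectangles. For a tile $T$, let $|T|$ be its height and let $\deg T$ be the number of other tiles that it meets. Colour the tiles by independent fair coins, and let $p$ be the probability that the closed black tiles join the left and right sides. Then
\[
\log\frac1p\le C+\frac{C}{b^2}\sum_T(1+\deg T)\,|T|^2 .
\]
\end{proposition}

\begin{proof}
We first build a triangulation. Join two tiles if they share a segment. At each point where four tiles meet, also join one of the two diagonal pairs. The boundary of the rectangle consists of sides $\sigma_1,\dots,\sigma_m$ of tiles $T_1,\dots,T_m$, in cyclic order. Add a cycle of new vertices $z_1,\dots,z_m$, and join $z_k$ to $T_k$ and to $T_{k+1}$ (by a single edge if these coincide). Join every $z_k$ to one last vertex $o$. The result is a simple triangulation of the sphere. Colour the new vertices by further fair coins.

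For a tile $T$, let $\theta(T)$ be the height of its centre above the bottom side, divided by $b$. Let $\theta(z_k)$ be $1$ if $\sigma_k$ lies on the top side, $0$ if it lies on the bottom side, and $\theta(T_k)$ otherwise. An edge avoiding $o$ joins vertices associated with tiles $T,T'$ which are equal or touching. Along it, $\theta$ changes by at most $(|T|+|T'|)/b$. Each such pair of tiles accounts for boundedly many edges, so
\begin{equation}\label{eq:energy}
\cE:=\sum_{e\not\ni o}\nabla\theta(e)^2\le\frac C{b^2}\sum_T(1+\deg T)\,|T|^2 .
\end{equation}

A \emph{crossing} is a simple path of tiles from a tile on the top side to a tile on the bottom side. Its \emph{ends} are the two vertices $z_k$ corresponding to the top of its first tile and the bottom of its last. Let $\gamma_1$ be the leftmost monochromatic crossing, let $\gamma_2$ be the leftmost one strictly to the right of $\gamma_1$, and so on, until the process stops at $\gamma_M$. Reversing the colours of all tiles on or to the left of some $\gamma_k$ does not change this sequence of paths. Given the paths, their colours are therefore independent and fair. If they are all black, there is no white crossing, and so black tiles join the left and right sides. By Jensen's inequality,
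\begin{equation}\label{eq:jensen}
p\ge\E\,2^{-M}\ge2^{-\E M}.
\end{equation}

It remains to bound $\E M$. Call $\gamma_k$ \emph{complete} if both its ends have its colour. These events have probability $1/4$ and are independent of each other and of the colours of the crossings. Call two consecutive complete crossings a \emph{switch} if the left one is black and the right one is white. The expected number of switches is at least $(\E M/4-1)/4$.

Suppose that $o$ is black, and consider a switch $(\gamma,\gamma')$. Together with its ends and $o$, the crossing $\gamma$ forms a black cycle. Let $\mathcal B$ be the maximal $2$-connected black subgraph containing this cycle, and let $\Phi$ be the face of $\mathcal B$ containing $\gamma'$. The boundary $\beta$ of $\Phi$ is a simple cycle, which we orient with $\Phi$ on its right. A black path through $\Phi$ between distinct vertices of $\beta$ would enlarge $\mathcal B$. Hence $\beta$ is a rim.

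The edges from $o$ to the ends of $\gamma'$ run through $\Phi$, so $o$ lies on $\beta$. The unique corner of $\Phi$ at $o$ contains these two edges, and does not contain the edges to the ends of $\gamma$ in its interior. It follows that one neighbour of $o$ on $\beta$ lies on the top side and the other on the bottom side. Each lies between the corresponding ends of $\gamma$ and $\gamma'$, possibly at the end of $\gamma$. In particular, different switches give different rims.

Let $\alpha(e)=\nabla\theta(e)$ if the triangle on the right of $e$ does not contain $o$, and let $\alpha(e)=0$ otherwise. Then $\alpha$ satisfies the hypothesis of Theorem~\ref{thm:bessel}, and $\sum_e\alpha(e)^2\le2\cE$. Consider an edge of $\beta$ that avoids $o$. The triangle on its right cannot contain $o$: otherwise its three vertices would lie in $\mathcal B$, so it would equal $\Phi$, which contains white vertices. The sum of $\alpha$ along $\beta$ therefore telescopes to $\pm1$. Since $o$ is black with probability $1/2$, Theorem~\ref{thm:bessel} gives
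\[
\tfrac18\big(\E M/4-1\big)\le\cE .
\]
Combining this with \eqref{eq:energy} and \eqref{eq:jensen} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
Suppose that $R$ is contained in the cylinder, and tile it by the pieces of positive area in which it meets the squares. A square gives two pieces only if its side exceeds $1/2$, and by considering area there are at most $12$ such squares. They are all black with probability at least $2^{-12}$. Hence $p_n(R)\ge2^{-12}p$, where $p$ is the crossing probability when all pieces are coloured independently.

A piece of $s_e$ has both sides at most $|s_e|$, and it meets at most $C\Delta_1(e)$ other pieces. Proposition~\ref{prop:det}, with the coordinates exchanged if necessary, gives
\[
\log\frac1{p_n(R)}\le C+\frac C{\delta^2}\sum_{e\,:\,s_e\cap R\ne\emptyset}\Delta_1(e)\,|s_e|^2 .
\]
Take expectations and apply Theorem~\ref{thm:main}.
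\end{proof}

\section{\large {\bf Recurrence}}\label{sec:rec}

For a map $G$, let $N_r(G)$ be the $r$th power of $D(G)$, in which the edge $yy'$ is given conductance
\[
\exp\big(\max(\Delta_r(y),\Delta_r(y'))/100\big).
\]

\begin{proposition}\label{prop:rec}
For every $r\ge1$, the network $N_r(G_\infty)$ is a.s.\ recurrent.
\end{proposition}

We will build test functions from the potential $h$, with sinks placed independently. The next lemma ensures that these functions have bounded support.

\begin{lemma}\label{lem:life}
Fix a finite map, and put each oriented edge in $A$ independently with probability $q$. Let $\tau$ be the expected time, given $A$, for simple random walk from $s$ to reach a sink; put $\tau=0$ if $A=\emptyset$. Then $\E\tau\le C_q$, where $C_q$ depends only on $q$.
\end{lemma}

\begin{proof}
Run the walk independently of $A$. Let $V_1\subset V_2\subset\cdots$ be its successive sets of visited vertices, and let $k_m$ be the total degree of $V_m$. If $V_m$ is not the whole vertex set, then by the commute time identity the expected time needed to leave it is at most $2k_m^2$. This time contributes to $\tau$ only if $V_m$ contains no sink, which has probability $(1-q)^{k_m}$. The $k_m$ are distinct, so $\E\tau\le\sum_{k\ge1}2k^2(1-q)^k$.
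\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rec}]
Fix $\epsilon>0$ and an integer $L\ge1$. Mark $G_n$ with independent marks of density $q$, and take $x=s$. Since $G_\infty$ is recurrent, there is a radius such that, for large $n$, the resistance from $s$ to the complement of the ball of this radius exceeds $L+1$ with probability at least $1-\epsilon$. Choose $q$ so small that this ball contains a sink with probability at most $\epsilon$. For large $n$, with probability at least $1-3\epsilon$, there is then a sink and $h(\partial)\ge L+1$.

Put $f=(1-h/L)^+$, so that $f(s)=1$. On the event just described, the support of $f$ lies in $\{g>1\}$, where $g=h(\partial)-h$. By the maximum principle, this set is connected and contains $s$. The quantity $\deg(u)g(u)$ is the expected number of visits to $u$ before reaching a sink, so the set has at most $\tau$ vertices. By Lemma~\ref{lem:life}, $\tau\le C_q/\epsilon$ with probability at least $1-\epsilon$.

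Extend $f$ to the nodes of $D(G_n)$, giving each edge or face the value at one of its vertices. With probability at least $1-4\epsilon$, the extension vanishes outside the ball of radius $\varrho=2C_q/\epsilon+2$ around $s$ in $D(G_n)$.

Let $y,y'$ be nodes at distance at most $r$. The vertices chosen for them are joined in $G_n$ by a path whose edges are within distance $r+3$ of $y$ in $D(G_n)$. Thus $|f(y)-f(y')|$ is at most the sum of $|\nabla f(e)|$ over the edges $e$ within this distance. For each such $e$, the ball of radius $r'=3r+6$ around $e$ contains all of these edges, as well as the balls of radius $r$ around $y$ and $y'$. It has at most $\Delta_{r'}(e)^{r'+1}$ nodes. By the Cauchy--Schwarz inequality, the energy of $f$ in $N_r(G_n)$ is at most
\[
\sum_e\Delta_{r'}(e)^{C}e^{\Delta_{r'}(e)/100}\,\nabla f(e)^2\le\frac C{L^2}\sum_{e\,:\,0\le h(e)<L}i(e)^2e^{\Delta_{r'}(e)/50}.
\]
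Summing Proposition~\ref{prop:main} over $y=0,\dots,L-1$ shows that the expectation of the right side is at most $C/L$. Here $C$ depends only on $r$.

Hence, for large $n$ and with probability at least $1-5\epsilon$, the conductance in $N_r(G_n)$ between $s$ and the complement of the ball of radius $\varrho$ is at most $C/(\epsilon L)$. This event is determined by a bounded neighbourhood of the root, so the same bound holds for $G_\infty$. In particular, the conductance from $s$ to infinity in $N_r(G_\infty)$ is at most $C/(\epsilon L)$ with probability at least $1-5\epsilon$. Let $L\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(a)]
The $r$th powers of $G_\infty$, of its dual and of $D_\infty$ are subgraphs of the $2r$th power of $D_\infty$. They are recurrent by Proposition~\ref{prop:rec} and Rayleigh monotonicity.

For the contacts graph we argue as in \cite[Lemma 4.5]{abl}, associating the exterior of the rectangle with the root edge. Two squares which share a segment are at distance two in $D_\infty$. Suppose that two squares meet only at a corner, and that this corner is not the point of accumulation. Then both share a segment with a third square, so they are at distance at most four. Apart from finitely many edges, the contacts graph is thus a subgraph of the fourth power of $D_\infty$, and it is recurrent.
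\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(b)]
We use a borderline case of a construction from \cite{ggn}. Take a complete binary tree with its leaves at level $0$. Replace each edge between levels $k-1$ and $k$ by $k$ disjoint paths of length two. Root this planar graph according to its stationary measure, and let the height of the tree tend to infinity.

The fraction of edges lying between levels $k-1$ and $k$ converges to a constant multiple of $k2^{-k}$, so the graphs have a distributional limit. A vertex of the tree at level $k$ has degree at most $3k+1$, so the root degree has exponential tail. The limit contains a sequence of ancestors $v_k$, one at each sufficiently high level, and each separates the root from infinity. The resistance between $v_{k-1}$ and $v_k$ is $2/k$, so the limit is recurrent.

In the square of the limit, each of the $k$ midpoints between $v_{k-1}$ and $v_k$ is adjacent to each of the $k+1$ midpoints between $v_k$ and $v_{k+1}$. Spreading a unit flow evenly over these complete bipartite graphs gives energy $\sum_k1/(k(k+1))<\infty$. The square is therefore transient.
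\end{proof}

\section{\large {\bf The width}}\label{sec:width}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}(c)]
Explore a rooted map one face at a time. Start with the two faces incident to the root edge. At each later step, select the earliest discovered edge which borders exactly one revealed face, and reveal its other face. Every face is eventually revealed. The $\sigma$-fields $\mathcal F_k$ generated by the first $k$ steps therefore generate the Borel $\sigma$-field.

Fix $k\ge2$. Let $uv$ be the edge selected at step $k+1$, and let $u,v,y_1,y_2,\dots$ be the vertices of the face then revealed, in cyclic order. If $y_m$ exists, let $\Phi_m(G)$ be obtained by adding a vertex inside this face and joining it to $u$, $v$ and $y_m$. The first $k$ steps of the exploration are the same in $G$ and in $\Phi_m(G)$. Step $k+1$ in $\Phi_m(G)$ reveals the triangle formed by $u$, $v$ and the new vertex. Hence $\Phi_m(G)$ determines both $G$ and $m$.

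For $n$ large, $\Phi_m$ injects its domain in $\cM_n$ into $\cM_{n+3}$. Regarded as an operation on planar maps, its domain and image are open and closed in the local topology, and its inverse is continuous. By \eqref{eq:ratio} and local convergence,
\begin{equation}\label{eq:insert}
\prob(G_\infty\in B)\le64\,\prob\big(G_\infty\in\Phi_m(B)\big)
\end{equation}
for every subset $B$ of the domain that is determined by a bounded neighbourhood of the root. Both sides are finite measures in $B$, so \eqref{eq:insert} holds for all Borel subsets of the domain.

Fix $a>0$. Let $E$ be the set of recurrent $3$-connected maps of width $a$ in which $P$ is not constant on any face. Then $\prob(G_\infty\in E)=\prob(W_\infty=a)$. Choose events $E_k\in\mathcal F_k$ with $\prob(G_\infty\in E\triangle E_k)\to0$. Partition $E\cap E_k$ into sets $B_m$, according to the least $m$ for which $P$ is not constant on $\{u,v,y_m\}$.

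If $G\in B_m$, then $\Phi_m(G)$ has width strictly greater than $a$. Indeed, a function equal to $1$ at $s$ and $0$ at $t$ has energy at least $a$ on the old non-root edges. Equality holds only if the function agrees with $P$ on the old vertices, and in that case the three new edges carry positive energy. The minimum for $\Phi_m(G)$ is attained, so it exceeds $a$.

The sets $\Phi_m(B_m)$ are thus disjoint subsets of $E_k\setminus E$. Summing \eqref{eq:insert} over $m$ gives
\[
\prob(G_\infty\in E\cap E_k)\le64\,\prob(G_\infty\in E_k\setminus E).
\]
Letting $k\to\infty$ shows that $\prob(W_\infty=a)=0$.
\end{proof}

\section{\large {\bf Further Questions and Topics}}\label{sec:quests}

\begin{enumerate}
\item Does the largest square in a unit band around $x$ tend to zero in probability? The proof of Theorem~\ref{thm:main} applies to very general weightings, some of which should have macroscopic squares. A positive answer is therefore likely to need more information about the uniform law.
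\item Corollary~\ref{cor:energy} bounds the horizontal conductance of the squaring, and the vertical conductance is one by construction. Does the horizontal conductance also tend to one? The self-duality of the uniform law suggests that it does. This would be the main step towards showing that the random walk converges to Brownian motion in the coordinates of the squaring.
\item Benjamini's conjecture asks, in effect, whether the factor $1+\deg T$ can be removed from Proposition~\ref{prop:det} when all tiles are squares. Our argument relies on the randomness of the map, and says nothing about this.
\item Does $W_\infty$ have a density? Does the point of accumulation of $S_\infty$?
\end{enumerate}

\end{document}
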